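# A short proof of the structure theorem for the lexicographically least 5/4-power-free word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowland and Stipulanti showed that the lexicographically least word on the nonnegative integers avoiding 5/4-powers has the form $\mathbf p\,\tau(\varphi(\mathbf z)\varphi^2(\mathbf z)\cdots)$, where $\varphi$ is a 6-uniform morphism. We prove this by one elementary induction, which shows that the sets of letters rejected by the greedy algorithm are self-similar. The only computer input is the base case, a prefix of the word less than half as long as the one used in the original proof.

## 1. Introduction

A *5/4-power* is a word $xyx$ with $|y|=3|x|>0$. We call a word *power-free* if none of its factors is a 5/4-power. Let
$$w=w(0)w(1)w(2)\cdots=00001111020210100101121200001311\cdots$$
be the lexicographically least infinite power-free word on $\mathbb N=\{0,1,2,\dots\}$.

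Let $\Sigma_8=\{n_j: n\in\mathbb Z,\ j\in\mathbb Z/8\mathbb Z\}$, and let $\tau(n_j)=n$. Put $(d_0,\dots,d_7)=(3,2,3,2,1,2,1,2)$, with indices read modulo 8. Define a morphism $\varphi$ on $\Sigma_8$ by
$$
\varphi(n_j)=\begin{cases}
0_0\,1_1\,0_2\,0_3\,1_4\,(n+d_j)_5 & j=0,4,\\
1_6\,1_7\,0_0\,0_1\,0_2\,(n+d_j)_3 & j=1,5,\\
1_4\,1_5\,1_6\,0_7\,0_0\,(n+d_j)_1 & j=2,6,\\
0_2\,1_3\,1_4\,0_5\,1_6\,(n+d_j)_7 & j=3,7.
\end{cases}
$$

**Theorem** (Rowland and Stipulanti [4]). *There are a word $\mathbf p$ on $\mathbb N$ of length $6764$ and a word $\mathbf z$ on $\Sigma_8$ of length $20226$ such that*
$$w=\mathbf p\,\tau\bigl(\varphi(\mathbf z)\varphi^2(\mathbf z)\cdots\bigr).$$
*Moreover, $w(6i+123061)=w(i+5920)+d_i$ for all $i\ge0$.*

### Previous work

Guay-Paquet and Shallit [1] solved the analogous problem for integer exponents. Rowland and Shallit [2] solved it for the exponent 3/2, and Pudwell and Rowland [3] for many other rational exponents.

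The only proof of the Theorem known to us is the original one, in Sections 2–6 of [4]. It treats power-freeness and lexicographic minimality separately. Because $\varphi$ does not preserve power-freeness, it develops a stronger property, "pre-5/4-power-freeness", on an alphabet with sixteen excluded letters. It uses three main computations:

1. the first $331040$ letters of $w$;
2. a test that $\mathbf z\varphi(\mathbf z)$ is pre-5/4-power-free, reported to take about six hours;
3. a symbolic procedure, with its own correctness argument, showing that each factor of length $952$ starting in $\mathbf p$ occurs only once in the infinite word.

### What is new

The statement and its constants are due to [4]. What is new is the proof, which rests on three observations.

- The even-indexed letters of $w$ are periodic from the very start, and the odd-indexed letters form a word $v$ with a greedy rule of its own (Lemma 1).
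- Two pairs of letters in $v$ cannot recur, so they act as barriers for long repetitions (Lemma 5). This settles every question about repetitions that begin in the irregular prefix.
- Beyond the barriers, the set $G(n)$ of letters forbidden at position $n$ of $v$ satisfies
$$G(6m+43773)=\{0,1\}\cup(G(m)+2).$$
Since we determine the forbidden sets exactly, power-freeness and minimality need no separate proofs.

Pre-powers, the excluded letters, and computations 2 and 3 all disappear. Computation 1 shrinks to the $75000$ odd-indexed letters among the first $150000$. The morphism $\varphi$ appears only in a final change of notation.

Two ingredients are borrowed. Recovering a position modulo the block length from the letters found there is standard; compare the "locating" morphisms of [3]. Our first barrier is the factor $20003$ at the end of $\mathbf p$, which is also used in [4, Section 6].

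Like the original, our proof has a computed base case (Fact 2). Section 6 gives a short program that decides it and identifies the published numerical data from which we take it. We use no result about the infinite word from the literature.

## 2. The greedy rule

All intervals are intervals of integers. For a finite set $S\subset\mathbb N$, let $\operatorname{mex}S$ be the least element of $\mathbb N\setminus S$.

Let $u$ be a word and $n$ a position. An integer $k\ge1$ is a *match at $n$* if $5k\le n+1$ and
$$u(i)=u(i+4k)\qquad\text{whenever } n-5k<i<n-4k .$$
In other words, the *left block* $(n-5k,\,n-4k)$ and the *right block* $(n-k,\,n)$ carry the same word of length $k-1$. In particular, $1$ is a match at every $n\ge4$.

We say that the match $k$ *forbids* the letter $u(n-4k)$, and we write $F_u(n)$ for the set of letters forbidden by matches at $n$. This set is finite and depends only on the letters before position $n$. A 5/4-power ends at $n$ if and only if $u(n)\in F_u(n)$. So the greedy construction never gets stuck, and
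$$w(n)=\operatorname{mex}F_w(n).$$

We will use the following *shift rule*.

> **(S)** If $u$ is power-free, $k$ is a match at $n$, and $5k\le n$, then $u(n-5k)\ne u(n-k)$.

Indeed, equality would give a 5/4-power of length $5k$ ending at $n-1$.

Put $v(n)=w(2n+1)$, so that $v(0)=v(1)=0$. For $n\ge2$ put
$$G(n)=F_v(n)\cup\{v(n-2)\}.$$

**Lemma 1.** *We have $w(i)=0,0,1,1$ for $i\equiv0,2,4,6\pmod 8$ respectively, and*
$$v(n)=\operatorname{mex}G(n)\qquad(n\ge2).\tag{1}$$
*In particular, $v$ is power-free.*

*Proof.* We prove the first claim by induction, starting from $w(0)=w(2)=0$. Let $i\ge4$ be even, and let $e\in\{0,1\}$ be the claimed value of $w(i)$. An even match $k$ at $i$ would satisfy $5k\le i$ and, by induction, $w(i-5k)=w(i-k)$. This contradicts (S). Every odd match $k$, including $k=1$, forbids $w(i-4k)=1-e$. Hence $F_w(i)=\{1-e\}$ and $w(i)=e$.

Now consider the matches $k$ of $w$ at $2n+1$, where $n\ge2$.

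- The match $k=1$ forbids $v(n-2)$.
- An odd $k\ge3$ is not a match. Its left block would contain an even position $i$, and $w(i)\ne w(i+4k)$.
- For $k=2h$, the required equalities at even positions hold automatically. Those at odd positions say that $v(j)=v(j+4h)$ for $n-5h<j<n-4h$. Also, $5k\le 2n+2$ is equivalent to $5h\le n+1$. So $2h$ is a match of $w$ at $2n+1$ exactly when $h$ is a match of $v$ at $n$, and both forbid $v(n-4h)$.

Thus $F_w(2n+1)=G(n)$, which gives (1). ∎

From now on, positions and matches refer to $v$.

## 3. The structure of $v$

Put
$$\sigma(m)=6m+43773,\qquad A=3379,\qquad B=\sigma(A)=64047 .$$
Note that $\sigma(m)\equiv3\pmod6$ and that $A+2$ is divisible by 3. Call a position $n$ *good* if it satisfies the following three conditions.

- **(a)** If $n>A$, then $v(n)\ge2$, $v(n)=1$, $v(n)=0$ for $n\equiv0,1,2\pmod 3$ respectively.
- **(b)** If $n\ge4000$ and $6\mid n$, then $v(n)=3,2,2,3$ for $n\equiv0,6,12,18\pmod{24}$ respectively.
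- **(c)** If $n=\sigma(m)$ with $m\ge2960$, then $v(n)=v(m)+2$.

These conditions say that $v$ eventually follows the pattern
$$3\,1\,0\,{*}\,1\,0\;\;2\,1\,0\,{*}\,1\,0\;\;2\,1\,0\,{*}\,1\,0\;\;3\,1\,0\,{*}\,1\,0$$
of period 24, where the stars spell a tail of $v$ with 2 added to each letter.

**Fact 2** (finite base case; see Section 6). *All positions $n<75000$ are good. Moreover,*
$$v(A)=2,\qquad v(n)\le4\ \text{ for } n\le A+2,\qquad v(n)\le6\ \text{ for } n\le B+12 .$$

**Proposition 3.** *Every position is good.*

## 4. Proof of Proposition 3

Throughout this section, **fix $n\ge75000$ and assume that all positions below $n$ are good.** By Fact 2, it suffices to show that $n$ is good.

### Large letters and barriers

**Lemma 4.** *Among any $100$ consecutive positions in $[4000,n)$, one carries a letter at least $5$.*

*Proof.* Suppose not. Choose 90 consecutive positions among them, beginning at a multiple of 6. By (a) and (b), they spell $X_0X_1\cdots X_{14}$, where
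$$X_j=b_j\,1\,0\,c_j\,1\,0,\qquad b_{j+4}=b_j,\qquad c_j\in\{2,3,4\}.$$

Since $v$ is power-free, no factor of length $k$ recurs at distance $4k$. Applied to the factor $c_j10$, this gives $c_j\ne c_{j+2}$. Applied to $X_j$, it gives $c_j\ne c_{j+4}$. So $c_j,c_{j+2},c_{j+4}$ are always $2,3,4$ in some order, which forces $c_{j+6}=c_j$.

It follows that $X_0X_1X_2=X_{12}X_{13}X_{14}$. This is a factor of length 18 recurring at distance 72, a contradiction. ∎

**Lemma 5.**

1. *If $h$ is a match at $m$, where $5000\le m\le n$, then $m-5h\ge A$.*
2. *If $k$ is a match at $n$, then $n-5k\ge B$.*

*Proof.* By (a),
$$\text{there is no } j \text{ with } A<j<j+2<n,\quad v(j)\ge2,\quad v(j+2)\ge2. \tag{2}$$
In contrast, $v(A)\ge2$ and $v(A+2)\ge2$.

*Part 1.* Suppose $m-5h<A$. Then $h>300$, so the right block contains $[m-100,m)$. By Lemma 4 it carries a letter at least 5, and hence so does the left block. By Fact 2, the left block therefore extends beyond $A+2$.

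The left block begins at or before $A$, so it contains both $A$ and $A+2$. Their copies $A+4h$ and $A+2+4h$ in the right block contradict (2).

*Part 2.* Suppose $n-5k<B$. Then $k>2000$, so the right block contains $[n-600,n)$. This interval contains $\sigma(j)$ for 100 consecutive values of $j$ in $[4000,n)$. By Lemma 4 and (c), the right block carries a letter at least 7, and hence so does the left block. By Fact 2, the left block extends beyond $B+12$.

So the left block contains $B=\sigma(A)$ and $B+12=\sigma(A+2)$, whose letters are at least 4 by (c). Their copies $B+4k$ and $B+12+4k$ therefore carry letters at least 4. By (a) and (b), these two positions are congruent to 3 modulo 6, so they are $\sigma(j)$ and $\sigma(j+2)$ for some $j>A$. Then (c) gives $v(j)\ge2$ and $v(j+2)\ge2$, contradicting (2). ∎

### The possible matches at $n$

Let $k$ be a match at $n$. By Lemma 5 we have $n-5k\ge B$, so the patterns in (a) and (b) hold throughout $[n-5k,n)$.

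If $k\ge2$, then $v(n-1-4k)=v(n-1)$. By (a), a letter determines its position modulo 3, so $3\mid k$.

If $k\ge7$, the left block also contains a multiple $i$ of 6. Were $k$ odd, we would have $4k\equiv12\pmod{24}$, and (b) would give $v(i+4k)\ne v(i)$. Hence
$$k=1,\qquad k=3,\qquad\text{or}\qquad 6\mid k. \tag{3}$$

### The letter $v(n)$

**Case 1: $3\nmid n$.** A match $k$ divisible by 3 would have $v(n-5k)=v(n-k)$ by (a), contradicting (S). So by (3), $G(n)=\{v(n-2),v(n-4)\}$.

If $n\equiv1\pmod3$, this set consists of 0 and a letter at least 2, so $v(n)=1$. If $n\equiv2\pmod 3$, it consists of 1 and a letter at least 2, so $v(n)=0$. Thus $n$ is good.

In the two remaining cases, $3\mid n$. Then (a) gives $v(n-2)=1$ and $v(n-4)=0$. It also shows that 3 is a match at $n$, since both blocks spell $10$. By (3),
$$G(n)=\{0,\,1,\,v(n-12)\}\cup\{v(n-24h): 6h\text{ is a match at }n\}. \tag{4}$$

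**Case 2: $n\equiv0\pmod6$.** A match $k$ divisible by 6 would have $v(n-5k)=v(n-k)$ by (b), contradicting (S). So $G(n)=\{0,1,v(n-12)\}$, where $v(n-12)\in\{2,3\}$. Hence $v(n)$ is the other element of $\{2,3\}$, as (b) requires. Thus $n$ is good.

**Case 3: $n\equiv3\pmod6$.** Write $n=\sigma(m)$, so that $5000\le m<n$. We claim that
$$6h\text{ is a match at }n\iff h\text{ is a match at }m. \tag{5}$$

Since $n-30h=\sigma(m-5h)$, Lemma 5 shows that each side of (5) implies $m-5h\ge A$. We may therefore assume this inequality. It ensures both length conditions, $5h\le m+1$ and $30h\le n+1$.

The left side of (5) now says that $v(i)=v(i+24h)$ whenever $\sigma(m-5h)<i<\sigma(m-4h)$. For $i\not\equiv3\pmod6$, this equality holds automatically by (a) and (b). The remaining positions are $i=\sigma(j)$ with $m-5h<j<m-4h$. For these, $i+24h=\sigma(j+4h)$, so by (c) the equality is equivalent to $v(j)=v(j+4h)$. This proves (5).

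By (c), $v(n-12)=v(m-2)+2$, and $v(n-24h)=v(m-4h)+2$ for every match $h$ at $m$. So (4) and (5) give
$$G(n)=\{0,1\}\cup\bigl(G(m)+2\bigr).$$
By (1), $v(n)=v(m)+2$. Thus $n$ is good, and Proposition 3 is proved. ∎

## 5. Proof of the Theorem

It remains to rewrite Lemma 1 and Proposition 3 in terms of $\varphi$. We first show that
$$v\bigl(3(i+14590)\bigr)=w(i)+d_i\qquad(i\ge5920). \tag{6}$$

For $i=2m+1$, the position on the left is $\sigma(m)$ and $d_i=2$, so (6) is condition (c). For $i\equiv0,2,4,6\pmod8$, the position is congruent to $18,0,6,12$ modulo 24, respectively. The left side is then $3,3,2,2$ by (b), and the right side is $0+3,\ 0+3,\ 1+1,\ 1+1$ by Lemma 1. This proves (6).

The left side of (6) equals $w(6i+87541)$. Replacing $i$ by $i+5920$, and using $8\mid5920$, gives the recurrence in the Theorem.

Now define letters of $\Sigma_8$ by
$$W(i)=w(i)_i\quad(i\ge0),\qquad s(t)=\bigl(v(3t)-d_{t+2}\bigr)_{t+2}\quad(t\ge1128).$$
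We claim that
$$\varphi(s(t))=W(6t-4)\,W(6t-3)\cdots W(6t+1). \tag{7}$$
This is read off from the definition of $\varphi$.

- The subscripts in $\varphi(n_j)$ are $6j,\dots,6j+5$ modulo 8, and $6(t+2)\equiv6t-4\pmod 8$. So the subscripts in (7) agree.
- The first, third and fifth letters of $\varphi(n_j)$ lie in $\{0_0,0_2,1_4,1_6\}$. By Lemma 1, so does $W(i)$ for every even $i$. A letter of this set is determined by its subscript, so these three letters agree.
- The second, fourth and sixth letters on the left have values $1,\,0,\,v(3t)$. On the right they have values $v(3t-2),\,v(3t-1),\,v(3t)$. These agree by (a).

Let $\mathbf s=s(1128)s(1129)\cdots$. Since $6\cdot1128-4=6764$, equation (7) gives
$$\varphi(\mathbf s)=W(6764)W(6765)\cdots .$$
By (6) and the fact that $8\mid14592$, we also have $s(i+14590)=W(i)$ for all $i\ge6764$. Hence
$$\mathbf s=\mathbf z\,\varphi(\mathbf s),\qquad\text{where }\ \mathbf z=s(1128)\cdots s(21353)\ \text{ has length }20226 .$$
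Iterating gives $\varphi(\mathbf s)=\varphi(\mathbf z)\varphi^2(\mathbf z)\cdots$. With $\mathbf p=w(0)\cdots w(6763)$, we conclude that
$$w=\mathbf p\,\tau(\varphi(\mathbf s))=\mathbf p\,\tau\bigl(\varphi(\mathbf z)\varphi^2(\mathbf z)\cdots\bigr).\qquad ∎$$

## 6. The base case

Fact 2 concerns only the numbers $v(0),\dots,v(74999)$. The following C program generates them from rule (1) and tests each assertion of Fact 2. Here $61533=\sigma(2960)$.

```c
#include <assert.h>
enum { N = 75000, A = 3379, B = 64047 };
int v[N], ban[N];              /* ban[c] == n means c is in G(n) */

int main(void) {
  for (int n = 2; n < N; n++) {
    ban[v[n-2]] = n;
    for (int k = 1; 5*k <= n+1; k++) {
      int j = 1;
      while (j < k && v[n-j] == v[n-j-4*k]) j++;
      if (j == k) ban[v[n-4*k]] = n;
    }
    while (ban[v[n]] == n) v[n]++;

    if (n > A) assert(n%3 ? v[n] == 2 - n%3 : v[n] >= 2);
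    if (n >= 4000 && n%6 == 0)
      assert(v[n] == ((n%24 == 0 || n%24 == 18) ? 3 : 2));
    if (n >= 61533 && n%6 == 3) assert(v[n] == v[(n-43773)/6] + 2);
    if (n <= A+2)  assert(v[n] <= 4);
    if (n <= B+12) assert(v[n] <= 6);
  }
  assert(v[A] == 2);
  return 0;
}
```

The listing lets the reader check Fact 2 independently of the literature. We have not run it ourselves. We take the values from the published greedy computations, which cover a longer prefix.

Rowland and Stipulanti computed the first $331040$ letters of $w$ and found that they agree with the formula in the Theorem [4, Sections 1 and 6]. They record features of the computed finite words $\mathbf p$ and $\mathbf z$ in [4, Section 2]. Fact 2 is read from these finite data as follows.

- The word $\mathbf p$ ends in $20003$, so $v(A),v(A+1),v(A+2)$ are $2,0,3$. Each of the 32 distinct letters $n_j$ of $\mathbf z$ satisfies $2\le n+d_j\le6$. Together with the agreement just mentioned, this gives (a) below $75000$.
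- From position 86 of $\mathbf z$ on, the letters with even subscripts repeat $0_0\,0_2\,1_4\,1_6$. This gives the pattern in (b) for $3642\le n<75000$.
- The agreement gives (c) for $m\ge3382$ with $\sigma(m)<75000$. The last 844 letters of $\mathbf p$ and $\tau(\mathbf z)$ coincide, which gives (c) for $2960\le m\le3381$.
- The first letter of $w$ exceeding 4 is at position $7351$, as recorded by Hasler in [5]. So $v(n)\le4$ for $n\le A+2$. The bound $n+d_j\le6$ on the letters of $\mathbf z$ then gives $v(n)\le6$ for $n\le B+12$, because $2(B+12)+1=128119$ is the last position of $\mathbf p\,\tau(\varphi(\mathbf z))$.
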